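# Negative eigenvalues at the crest of an extreme water wave: optimal hypotheses and complete asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlov and Lokharu proved that the large negative eigenvalues of the problem linearized at a wave of greatest height are asymptotic to a geometric sequence. We remove their restriction on the corner and their symmetry assumptions. We replace their smoothness assumptions by a Dini condition, and prove that this condition is optimal. We also find the second term explicitly and obtain expansions to every order. For water waves, the second term is a nonzero universal multiple of the surface vorticity.

## 1. Known results and what is new

Linearization at a steady water wave of greatest height leads to the problem
$$-\Delta u+\sigma u=-s^2u\ \text{ in }\Omega,\qquad \partial_nu=r^{-1}\rho\,u\ \text{ on the surface},$$
where $r$ is the distance to the crest.

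To my knowledge, the best previous result is due to Kozlov and Lokharu [KL1, Theorem 1.1]. They work in the half period $\{0<x<\Lambda/2,\ 0<y<\eta(x)\}$, with a Dirichlet condition on the bottom and Neumann conditions on the vertical sides. This corresponds to even periodic perturbations. They assume that $\sigma$ is bounded, that $\eta\in C^2$ and $\rho\in C^1$ off the crest, and that for some $\alpha\in(0,1]$ and $\rho_0>0$,
$$\eta'=-a_0+O(x^\alpha),\quad \eta''=O(x^{\alpha-1}),\quad \rho=\rho_0+O(x^\alpha),\quad \rho'=O(x^{\alpha-1}).$$
With $\alpha^*=\pi/2-\arctan a_0$, they also require the first positive root of $\mu\tan(\mu\alpha^*)=-\rho_0$ to satisfy $\mu_1>1$.

Let $\kappa>0$ solve $\kappa\tanh(\kappa\alpha^*)=\rho_0$. For each $\gamma\in[0,\pi)$ they construct a self-adjoint operator $\mathcal L_\gamma$ with discrete spectrum. Its large negative eigenvalues $-s_k^2$ are simple, and
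$$s_k=\tau_k\big(1+O(\tau_k^{-\alpha})\big),\qquad \tau_k=e^{(\gamma+\gamma_\kappa+k\pi)/\kappa},\quad \gamma_\kappa=\arg\Gamma(1+i\kappa).\tag{1.1}$$
Their stated remainder is $O(e^{-\alpha k/\kappa})$, but their proof gives the better one in (1.1). Related singular Robin problems on smooth boundaries were studied by Marletta and Rozenblum [MR] and by Nazarov and Popoff [NP]. Kozlov [K] applied this spectral problem to subharmonic bifurcation.

We prove the following.

1. The condition $\mu_1>1$ and the symmetry are unnecessary. This matters for water waves, where the corresponding exponent equals $1/2$ once odd perturbations are admitted. Floquet perturbations and solitary waves are covered.
2. Simplicity and the law $s_{k+1}/s_k\to e^{\pi/\kappa}$ hold as soon as $\eta'$ and $\rho$ have limits at the crest. No rate is needed, and neither $\eta''$ nor $\rho'$ has to exist.
3. The law $s_k/\tau_k\to1$ holds under a Dini condition, with an explicit second term. For every non-Dini modulus there is a counterexample.
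4. If the data have power expansions at the crest, then so does $s_k$, to the same order. For extreme waves with nonzero surface vorticity, the remainder in (1.1) is attained.

The proof derives a recurrence for $s_k$ from the orthogonality of consecutive eigenfunctions. For the exact inverse-square potential, this use of orthogonality goes back to Case [C]. The Bessel model is the one used in [KL1]. The weighted spaces are standard in corner theory [KMR], and conjugation by exponential weights is the Combes–Thomas device [CT].

## 2. Setting and results

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain, or a strip $\{0<y<\eta(x)\}$ with $\eta$ bounded and Lipschitz and $\inf\eta>0$. In polar coordinates at $O\in\partial\Omega$, suppose that
$$\Omega\cap\{r<r_0\}=\{0<r<r_0,\ \theta_-(r)<\theta<\theta_+(r)\},$$
with $\theta_\pm$ locally Lipschitz. Write $D=r\partial_r$.

Let $\mathcal H\subset H^1(\Omega)$ be the closed subspace defined by the essential boundary conditions. These are imposed only in $r>r_0$. They may be Dirichlet conditions, or a Floquet condition $u(\Lambda/2,y)=e^{i\xi}u(-\Lambda/2,y)$ on two vertical sides, or both. Put
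$$a(u,v)=\int_\Omega(\nabla u\cdot\nabla\bar v+\sigma u\bar v)-\int_{\partial\Omega}r^{-1}\rho\,u\bar v .$$
Here $\sigma$ and $\rho$ are real and measurable, and $\sigma$ and $\rho/r$ are bounded for $r\ge r_0$. Let $\rho_\pm(r)$ be the values of $\rho$ on the two sides of the corner.

A *modulus* is a positive, continuous, nondecreasing function $\varepsilon$ on $(0,\infty)$ such that $\varepsilon(0+)=0$ and, for some $n_0$, $\varepsilon(Lr)\le L^{n_0}\varepsilon(r)$ for all $L\ge1$. It is *Dini* if
$$E(r):=\int_0^r\varepsilon(x)\frac{dx}x<\infty .$$
The growth condition costs nothing. A bounded nondecreasing $\varepsilon$ with $\varepsilon(0+)=0$ is majorized by the modulus $\int_1^\infty\varepsilon(Lr)L^{-2}dL$, which is Dini if $\varepsilon$ is.

We make two assumptions.

**(H1)** For some constants $\beta_-<\beta_+$ and $\rho^0_\pm$, and some modulus $\varepsilon$,
$$|\theta_\pm-\beta_\pm|+|D\theta_\pm|+|\rho_\pm-\rho_\pm^0|+r^2|\sigma|\le\varepsilon(r)\quad\text{a.e. in } r<r_0 .$$

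**(H2)** On $I=(\beta_-,\beta_+)$, the operator $-d^2/d\theta^2$ with conditions $\pm f'(\beta_\pm)=\rho^0_\pm f(\beta_\pm)$ has first eigenvalue $-\kappa^2<0$ and second eigenvalue $\mu^2>0$, where $\kappa,\mu>0$.

In the geometry of [KL1], $I=(0,\alpha^*)$, $\rho^0_-=0$ and $\rho^0_+=\rho_0$. There **(H2) holds automatically**, with $\mu=\mu_1$, and the hypotheses of [KL1] imply (H1) with $\varepsilon=Cr^\alpha$.

**The operators.** Fix $0<\nu<\min(1,\mu)$. Let $V_{\pm\nu}$ consist of the functions that are $H^1$ away from $O$, satisfy the essential conditions, and have finite norm
$$\|u\|_{\pm\nu,s}^2=\int\min(sr,1)^{\pm2\nu}\big(|\nabla u|^2+(r^{-2}+s^2)|u|^2\big).$$
Different values of $s>0$ give equivalent norms. We have $V_{-\nu}\subset V_\nu\subset L^2$, and
$$s\|u\|_{L^2}\le\|u\|_{\pm\nu,s}.\tag{2.1}$$
A cutoff argument shows that functions vanishing near $O$ are dense in both spaces.

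Define $L_{\max}u=f$ to mean that $u\in V_\nu$, $f\in L^2$, and $a(u,v)=(f,v)$ for all $v\in V_{-\nu}$. Let $L_{\min}$ be the restriction of $L_{\max}$ to $V_{-\nu}$. A *realization* is a self-adjoint extension of $L_{\min}$. When $\mu<1$, this definition excludes the unbounded singularity $r^{-\mu}$, as is usual at a re-entrant corner. Put $q=e^{\pi/\kappa}$.

**Theorem 1.** *Assume (H1) and (H2). Then $L_{\min}$ is closed, densely defined and symmetric, with adjoint $L_{\max}$ and deficiency indices $(1,1)$. Neither operator depends on $\nu$.*

*There is $s_*$ such that the spectrum of every realization $T$ below $-s_*^2$ is an infinite sequence of simple eigenvalues $-s_k^2$, with $s_k\uparrow\infty$. Uniformly in $T$,*
$$s_{k+1}/s_k=q+O(\varepsilon(1/s_k)).\tag{2.2}$$
*If $\Omega$ is bounded, then $T$ has compact resolvent.*

Let $\phi>0$ be the $L^2(I)$-normalized first eigenfunction in (H2), extended as a solution of $\phi''=\kappa^2\phi$. Put
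$$\phi_\pm=\phi(\beta_\pm),\qquad d_\pm=\pm(\theta_\pm-\beta_\pm),\qquad w_\gamma=\sin\big(\kappa\log\tfrac r2+\gamma\big)\phi(\theta).$$
Let $\langle u\rangle_r$ be $r^{-1}$ times the $L^2$ norm of $u$ on the part of $\Omega$ between the radii $r$ and $2r$. Write $u\sim w$ if $\langle u-w\rangle_r\to0$ as $r\to0$. Finally, set
$$h(r)=-\Big(\frac{\kappa\sinh\pi\kappa}{\pi}\Big)^{1/2}K_{i\kappa}(r),\qquad b=\frac{\theta_+-\theta_-}{|I|},\qquad \Theta(r,\theta)=\theta_-+b\,(\theta-\beta_-),$$
$$W(r)=\sum_\pm\phi_\pm^2\Big[\big(\kappa^2-(\rho_\pm^0)^2\big)d_\pm-(\rho_\pm-\rho^0_\pm)\Big]+r^2\int_I\sigma(r,\Theta)\phi^2\,d\theta,$$
$$B_1(s)=\int_0^{r_0}\Big\{W(r)\,h(sr)^2-\frac12\sum_\pm\phi_\pm^2\,Dd_\pm\;D\big[h(sr)^2\big]\Big\}\frac{dr}r .$$

**Theorem 2.** *Assume (H1) and (H2). In (a)–(c), assume also that $\varepsilon$ is Dini.*

*(a) The realizations are exactly the restrictions $T_\gamma$, $\gamma\in[0,\pi)$, of $L_{\max}$ to $\{u: u\sim Cw_\gamma\text{ for some }C\in\mathbb C\}$. Under the hypotheses of [KL1], $T_\gamma=\mathcal L_\gamma$.*

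*(b) We have $B_1(s)=O(E(1/s))$. After a shift of the index, the eigenvalues of $T_\gamma$ satisfy, with $\tau_k$ as in (1.1),*
$$s_k=\tau_k\Big(1-\kappa^{-2}B_1(\tau_k)+O\big(E(1/\tau_k)^2\big)\Big).$$

*(c) If two problems coincide in $r<r_0$, their eigenvalues for the same $\gamma$ satisfy $s_k-\tilde s_k=O(e^{-c\tau_k})$ for some $c>0$. In particular, the dependence on the Floquet parameter is exponentially small.*

*(d) Let $\varepsilon$ be any modulus. Near $O$, take $\theta_\pm=\beta_\pm$, $\sigma=0$, $\rho_-=\rho_-^0$ and $\rho_+=\rho_+^0+\varepsilon(r)$. If $\varepsilon$ is not Dini, then $s_kq^{-k}\to0$ for every realization. If $\varepsilon$ is Dini, then $s_k/\tau_k-1\asymp E(1/\tau_k)$.*

For example, $\rho=\rho_0+1/\log(1/r)$ destroys the leading term in (1.1).

**Theorem 3.** *Assume (H2). Let $\mathcal E\subset(0,\infty)$ be closed under addition, with finitely many elements below any bound. Let $N>\alpha:=\min\mathcal E$. Suppose that each of $d_\pm$, $Dd_\pm$, $\rho_\pm-\rho^0_\pm$ and $r^2\sigma(r,\Theta)$ has the form*
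$$\sum_{\lambda\in\mathcal E,\ \lambda<N}f_\lambda r^\lambda+O(r^N),$$
*where the coefficients are constants or, for $\sigma$, bounded functions of $\theta\in I$. Then the eigenvalues of $T_\gamma$ satisfy*
$$s_k=\tau_k\Big(1+\sum_{\lambda\in\mathcal E,\ \lambda<N}c_\lambda\tau_k^{-\lambda}+O(\tau_k^{-N})\Big).$$
*The $c_\lambda$ depend only on $I$, $\rho^0_\pm$ and the coefficients of these expansions, and not on $\gamma$. If $d_\pm^1$, $\rho^1_\pm$, $\sigma^1$ are the coefficients of $r^\alpha$ in $d_\pm$, $\rho_\pm$, $r^2\sigma$, then*
$$c_\alpha=-\frac{M(\alpha)}{\kappa^2}\Big\{\sum_\pm\phi_\pm^2\Big[\Big(\kappa^2-(\rho^0_\pm)^2+\frac{\alpha^2}2\Big)d_\pm^1-\rho_\pm^1\Big]+\int_I\sigma^1\phi^2\Big\},\tag{2.3}$$
*where*
$$M(\alpha)=\frac{\kappa\sinh\pi\kappa}{\pi}\cdot\frac{2^{\alpha-3}\,\Gamma(\alpha/2)^2\,|\Gamma(\alpha/2+i\kappa)|^2}{\Gamma(\alpha)} .$$

The application to water waves is in Section 8.

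Throughout the proofs, $s$ is large and $\varepsilon_s=\varepsilon(1/s)$. Since $\varepsilon_s\ge cs^{-n_0}$, exponentially small terms are $O(\varepsilon_s^n)$ for every $n$.

## 3. The decaying solution

### 3.1. The model

Let $\Sigma=\{r>0,\ \theta\in I\}$. Let $a_0$ be the form $a$ on $\Sigma$ with $\sigma=0$ and $\rho_\pm=\rho^0_\pm$. On either domain, let $Y_{\pm\nu}$ be the antidual of $V_{\mp\nu}$. By the trace inequality, applied on circular arcs near $O$, the forms $a$ and $a_0$ define bounded operators $A,A_0:V_{\pm\nu}\to Y_{\pm\nu}$.

The function $h$ solves $D^2h=(r^2-\kappa^2)h$. It decays exponentially at infinity together with its derivatives. As $r\to0$,
$$h(r)=\sin\big(\kappa\log\tfrac r2-\gamma_\kappa\big)+O(r^2),\tag{3.1}$$
and $D$ may be applied to this expansion. A second solution grows exponentially at infinity. All solutions, and their $D$-derivatives, are bounded near $0$. See [DLMF, §10.45]. Put $U_z=h(zr)\phi(\theta)$.

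**Lemma 4.** *The operator $A_0+z^2:V_\nu(\Sigma)\to Y_\nu(\Sigma)$ is onto, with kernel $\mathbb CU_z$, for every $z>0$.*

*Proof.* By scaling, take $z=1$. The angular projection onto $\phi$ is bounded in $V_{\pm\nu}$ and splits the form. For $m=\min(r,1)$,
$$\operatorname{Re}a_0(m^{-\nu}v,m^\nu v)=a_0(v,v)-\nu^2\int_{r<1}r^{-2}|v|^2 .\tag{3.2}$$
On $\phi^\perp$, the angular operator is at least $\mu^2>\nu^2$. So the form of $m^\nu(A_0+1)m^{-\nu}$ is coercive there in the norm $\|\cdot\|_{0,1}$. By the Lax–Milgram lemma, $A_0+1$ is an isomorphism on this part.

On the $\phi$-component, with $t=\log r$, we must solve
$$-f''+(e^{2t}-\kappa^2)f=g .$$
Define $t_1$ by $e^{2t_1}=2(\kappa^2+1)$, and add $(\kappa^2+1)1_{t<t_1}$ to the potential. The new potential is at least $1+e^{2t}/2$. Since $\nu<1$, (3.2) and Lax–Milgram give a solution $f_1$ of the modified equation.

It remains to solve the original equation with right side $g_1=(\kappa^2+1)1_{t<t_1}f_1$, for which $e^{\nu t}g_1\in L^2$. Take the solution $f_2$ that vanishes for $t\ge t_1$. The homogeneous solutions are bounded in $C^1(-\infty,t_1]$, so variation of constants gives
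$$e^{\nu t}(|f_2|+|f_2'|)(t)\le C\int_t^{t_1}e^{-\nu(t'-t)}\,e^{\nu t'}|g_1(t')|\,dt' .$$
By Young's inequality, $f_2\phi\in V_\nu$. This proves surjectivity. The only homogeneous solutions in the space are the multiples of $h$. ∎

Choose a real $\zeta\in C_c^\infty(\Sigma)$ with $\int U_1\zeta=1$, and put $\ell_z(u)=z^2\int u(x)\zeta(zx)\,dx$. By Lemma 4,
$$(A_0+z^2,\ \ell_z):V_\nu(\Sigma)\to Y_\nu(\Sigma)\times\mathbb C$$
is an isomorphism. It depends smoothly on $z\in Z:=[q^{-1},q^2]$.

Conjugation by $e^{\delta r}$ changes this operator by $O(\delta)$ in norm. Put $V^\delta=e^{-\delta r}V_\nu(\Sigma)$ and $Y^\delta=e^{-\delta r}Y_\nu(\Sigma)$, with the norms taken at $s=1$. For some $\delta_0>0$, the operator is therefore an isomorphism $V^\delta\to Y^\delta\times\mathbb C$, uniformly in $0\le\delta\le\delta_0$ and $z\in Z$. The inverses for different $\delta$ agree, because the spaces are nested. Write the inverse as $(f,c)\mapsto G_zf+cU_z$.

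### 3.2. Straightening the corner

Near $O$, identify a function $u$ on $\Omega$ with the function $v=b^{1/2}u(r,\Theta(r,\theta))$ on $\Sigma$. This identification preserves $L^2$ norms on annuli and commutes with radial cutoffs. It changes the weighted norms by factors bounded independently of $s$.

By the chain rule, the density of $a(u,u)$ with respect to $dr/r$ becomes
$$\int_I\Big\{\big|Dv-b^{-1}\big(D\Theta\,v_\theta+\tfrac12Db\,v\big)\big|^2+b^{-2}|v_\theta|^2+r^2\sigma|v|^2\Big\}d\theta-\sum_\pm\frac{\rho_\pm}b\sqrt{1+(D\theta_\pm)^2}\,|v(r,\beta_\pm)|^2 .\tag{3.3}$$
Let $p$ be the Hermitian form obtained by subtracting the density of $a_0$ and integrating over $0<r<r_1$. The small number $r_1$ is fixed below. Let $P$ be the operator of $p$. By (H1),
$$|p(u,v)|\le C\int_0^{r_1}\varepsilon(r)\,|u|_r|v|_r\frac{dr}r,\qquad |u|_r^2=\int_I(|Du|^2+|u_\theta|^2+|u|^2)\,d\theta .\tag{3.4}$$

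Let $P^{(s)}$ be the operator of the rescaled form $p^{(s)}(u,v)=p(u(s\,\cdot),v(s\,\cdot))$. Since $\varepsilon(r/s)\le\varepsilon_s(1+r)^{n_0}$,
$$\|P^{(s)}\|_{V^\delta\to Y^\delta}\le C\varepsilon(r_1),\qquad \|P^{(s)}\|_{V^\delta\to Y^{\delta'}}\le C_{\delta-\delta'}\,\varepsilon_s\quad(\delta'<\delta).\tag{3.5}$$
Fix $r_1$ so small that $\|G_zP^{(s)}\|\le1/2$ on every $V^\delta$, $0\le\delta\le\delta_0$, for all $z\in Z$. Then $(A_0+P^{(s)}+z^2,\ell_z)$ is uniformly invertible. The preimage of $(0,1)$ is the real function
$$\hat v_{s,z}=(1+G_zP^{(s)})^{-1}U_z .$$
This function and its $z$-derivative are bounded in $V^{\delta_0}$.

Applying the second bound in (3.5) $n$ times, with decreasing weights, gives
$$\hat v_{s,z}=\sum_{j=0}^{n-1}(-G_zP^{(s)})^jU_z+O(\varepsilon_s^n)\quad\text{in }V^{\delta_0/2}.\tag{3.6}$$
Differentiating $\hat v_{s,z}-U_z=-G_zP^{(s)}\hat v_{s,z}$ shows that the $z$-derivative of this difference is also $O(\varepsilon_s)$. Hence
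$$F_s(z,z'):=(\hat v_{s,z},\hat v_{s,z'})=F(z,z')+O(\varepsilon_s)\quad\text{in }C^1(Z^2),\tag{3.7}$$
where
$$F(z,z')=(U_z,U_{z'})=\frac{\kappa\sin(\kappa\log(z'/z))}{z'^2-z^2},\qquad F(z,z)=\frac{\kappa^2}{2z^2}.$$
To obtain this formula, integrate the derivative of the Wronskian of $h(zr)$ and $h(z'r)$, and use (3.1).

Undoing the scaling, $(A_0+P+s^2,\ell_s)$ is uniformly invertible in the norms with parameter $s$. Let $v_s$ be the preimage of $(0,1)$. By uniqueness, $v_{zs}(x)=\hat v_{s,z}(sx)$.

### 3.3. Return to $\Omega$

Choose smooth radial functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $r<r_1/3$ and $\chi_2=1$ for $r>r_1/2$.

**Lemma 5.** *For large $s$, the operator $\mathcal A_s=(A+s^2,\ell_s):V_\nu(\Omega)\to Y_\nu(\Omega)\times\mathbb C$ is invertible, uniformly in the norms with parameter $s$. The function $u_s=\mathcal A_s^{-1}(0,1)$ satisfies $\|u_s-\chi_1v_s\|_{\nu,s}=O(e^{-cs})$.*

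*Proof.* The commutator of $A$ with $\chi_j$ has the form $\int\nabla\chi_j\cdot(u\nabla\bar v-\bar v\nabla u)$. Its norm is $O(1/s)$.

Consider the functions in $\mathcal H$ that vanish for $r<r_1/4$. For large $s$, the weight $\min(sr,1)$ equals $1$ on their supports. By the trace inequality, $a+s^2$ is uniformly coercive on this subspace. Let $R_2$ be the corresponding inverse, and let $R_1=(A_0+P+s^2,\ell_s)^{-1}$. Define
$$\mathcal R(f,c)=\chi_1R_1(\chi_1f,c)+\chi_2R_2(\chi_2f).$$
For large $s$, $\chi_1=1$ on the support of $\ell_s$. Commuting the cutoffs with the operators and using $\chi_1^2+\chi_2^2=1$, we get
$$\mathcal A_s\mathcal R=1+O(1/s),\qquad \mathcal R\mathcal A_s=1+O(1/s).$$
This proves uniform invertibility.

Finally, $\mathcal A_s(\chi_1v_s)-(0,1)$ is a commutator term supported in $r\ge r_1/3$. It is $O(e^{-cs})$, because $\hat v_{s,1}$ is bounded in $V^{\delta_0}$. ∎

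Put $[u,v]=(L_{\max}u,v)-(u,L_{\max}v)$. For $z,z'\in Z$, Lemma 5, (2.1) and (3.7) give
$$s^2(u_{zs},u_{z's})=F_s(z,z')+O(e^{-cs}),\qquad \|u_s\|_{L^2}\asymp 1/s,\tag{3.8}$$
$$[u_{zs},u_{z's}]=\kappa\sin(\kappa\log(z'/z))+O(\varepsilon_s).\tag{3.9}$$

## 4. Proof of Theorem 1

**Realizations.** By Lemma 5, $L_{\max}+s^2$ is onto $L^2$, with kernel $\mathbb Cu_s$. The operators $L_{\max}$ for different $\nu$ are nested, and all have this property for large $s$. Hence they coincide.

The operator $A+s^2:V_{-\nu}\to Y_{-\nu}$ is the adjoint of the surjection $A+s^2:V_\nu\to Y_\nu$. By the closed range theorem and Lemma 5, it is uniformly bounded below, and its range is the annihilator of $u_s$. Therefore $L_{\min}+s^2$ is a bijection onto $u_s^\perp$, and by (2.1),
$$\|u\|_{-\nu,s}\le Cs^{-1}\|(L_{\min}+s^2)u\|_{L^2}.\tag{4.1}$$
In particular, $L_{\min}$ is closed. By density, $(L_{\min}u,v)=a(u,v)=(u,L_{\max}v)$ on the respective domains.

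Conversely, suppose that $v,f\in L^2$ satisfy $((L_{\min}+s^2)u,v)=(u,f)$ for all $u\in\operatorname{dom}L_{\min}$. Solve $(L_{\max}+s^2)w=f$. Then $v-w$ is orthogonal to $u_s^\perp$, so $v\in w+\mathbb Cu_s$ and $(L_{\max}+s^2)v=f$. Taking $v=0$ shows that $\operatorname{dom}L_{\min}$ is dense. The general case shows that $L_{\min}^*=L_{\max}$.

The real number $-s^2$ is a point of regular type with defect one, so the deficiency indices are $(1,1)$. By von Neumann's theory, $i[\cdot,\cdot]$ has signature $(1,1)$ on $\operatorname{dom}L_{\max}/\operatorname{dom}L_{\min}$, and the realizations correspond to its isotropic lines:
$$\operatorname{dom}T=\operatorname{dom}L_{\min}\oplus\mathbb Cf=\{u:[u,f]=0\}.\tag{4.2}$$

**The spectrum.** For large $s$, the kernel of $T+s^2$ lies in $\mathbb Cu_s$, and its range contains $u_s^\perp$. So $T+s^2$ is Fredholm, and the spectrum below some $-s_*^2$ is discrete and simple. If $\Omega$ is bounded, the embedding $V_\nu\subset L^2$ is compact because $\nu<1$. Then $T$ has compact resolvent.

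By (4.2), some nonzero combination $w$ of $u_s$ and $u_{qs}$ lies in $\operatorname{dom}T$. Since $F(1,q)=0$, these two functions are asymptotically orthogonal. Hence $(Tw,w)\le-(1-o(1))s^2\|w\|^2$. So $T$ is unbounded below and has infinitely many negative eigenvalues.

**The ratio.** Let $s=s_k$. By (4.1), $u_s\notin\operatorname{dom}L_{\min}$, so we may take $f=u_s$ in (4.2). Put
$$w=u_{qs}-c\,u_{\sqrt q\,s},\qquad c=\frac{[u_{qs},u_s]}{[u_{\sqrt q\,s},u_s]}.$$
Then $w\in\operatorname{dom}T$, and $c=O(\varepsilon_s)$ by (3.9). Thus $\|(T+q^2s^2)w\|\le C\varepsilon_ss^2\|w\|$. By the spectral theorem, $T$ has an eigenvalue $-s'^2$ with $s'/s=q+O(\varepsilon_s)$.

It follows that $z=s_{k+1}/s_k$ lies in $[1,q^{3/2}]$. The eigenfunctions $u_s$ and $u_{zs}$ are orthogonal, so (3.8) gives
$$F_s(1,z)=O(e^{-cs}).\tag{4.3}$$
By (3.7), $F(1,z)=O(\varepsilon_s)$. The only zero of $F(1,\cdot)$ on $[1,q^{3/2}]$ is the simple zero $q$. This proves (2.2), and no constant depends on $T$. ∎

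## 5. A second-order recurrence

The following result does not need the Dini condition.

**Proposition 6.** *For every realization, with $s=s_k$,*
$$\kappa^2\log\frac{s_{k+1}}{qs_k}=p(U_s-U_{qs},\,U_s+U_{qs})+O(\varepsilon_s^2).\tag{5.1}$$

*Proof.* Let $z=s_{k+1}/s_k=q+O(\varepsilon_s)$. By (4.3) and the $C^1$ estimate (3.7), we have $F(1,z)+F_s(1,q)=O(\varepsilon_s^2)$. Expanding $F(1,z)$ at $z=q$ gives
$$\kappa^2\log(z/q)=(q^2-1)F_s(1,q)+O(\varepsilon_s^2).\tag{5.2}$$
For $j\in\{1,q\}$, put $e_j=\hat v_{s,j}-U_j$. These functions are $O(\varepsilon_s)$ in $V^{\delta_0/2}$, so
$$F_s(1,q)=(e_1,U_q)+(e_q,U_1)+O(\varepsilon_s^2).\tag{5.3}$$

Since $\kappa\log q=\pi$, the leading terms of (3.1) cancel in $Q=U_1+U_q$. Hence $Q\in V_{-\nu}(\Sigma)$, and $Q$ is an admissible test function. From $A_0Q=-U_1-q^2U_q$ and density, we obtain
$$(a_0+1)(e_1,Q)=-(q^2-1)(e_1,U_q),\qquad (a_0+q^2)(e_q,Q)=(q^2-1)(e_q,U_1).$$
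On the other hand, the equation for $\hat v_{s,j}$ and (3.5) give
$$(a_0+j^2)(e_j,Q)=-p^{(s)}(\hat v_{s,j},Q)=-p^{(s)}(U_j,Q)+O(\varepsilon_s^2).$$
Substituting these identities into (5.3) and (5.2) proves (5.1). ∎

## 6. Proof of Theorem 2

In Steps 1–4, $\varepsilon$ is Dini. Put $E_k=E(1/s_k)$. The properties of a modulus and (2.2) give
$$\varepsilon(r)\le CE(r),\qquad E(Lr)\le L^{n_0}E(r)\ \ (L\ge1),\qquad \sum_{j\ge k}\varepsilon_{s_j}\asymp E_k .$$

**Step 1: the two-term formula.** Fix a realization $T$ and put $B(s)=p(U_s,U_s)$. By (3.4), this integral converges absolutely, and
$$|B(s)|+|sB'(s)|\le C\int_0^\infty\varepsilon(r/s)e^{-r}\frac{dr}r\le CE(1/s).$$
The main term in (5.1) equals $B(s_k)-B(qs_k)$. Also $B(s_{k+1})-B(qs_k)=O(\varepsilon_{s_k}E_k)$. Hence the sequence
$$\log s_k-k\log q+\kappa^{-2}B(s_k)$$
has increments $O(\varepsilon_{s_k}E_k)$, and it converges with error $O(E_k^2)$.

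After a shift of the index, its limit is $(\gamma+\gamma_\kappa)/\kappa$ for a unique $\gamma=\gamma(T)\in[0,\pi)$. Replacing $B(s_k)$ by $B(\tau_k)$ costs another $O(E_k^2)$. Thus
$$\log(s_k/\tau_k)=-\kappa^{-2}B(\tau_k)+O(E_k^2).\tag{6.1}$$

To compute $B$, insert $v=h(sr)\phi$ into (3.3). The terms that are at least quadratic in the quantities in (H1) contribute $O(\varepsilon_sE(1/s))$. Since $\partial_\theta D\Theta=Db$, the linear part of the first term in (3.3) is
$$-\tfrac12D[h(sr)^2]\int_I\partial_\theta(D\Theta\,\phi^2)\,d\theta=-\tfrac12D[h(sr)^2]\sum_\pm\phi_\pm^2Dd_\pm .$$
The coefficient of $(b-1)h(sr)^2$ is
$$-2\int_I\phi'^2+\sum_\pm\rho^0_\pm\phi_\pm^2=\int_I(\kappa^2\phi^2-\phi'^2).$$
The last integrand is constant, and equals $(\kappa^2-(\rho^0_\pm)^2)\phi_\pm^2$ for either sign. Moreover, $(b-1)|I|=d_++d_-$. Adding the terms in $\rho_\pm-\rho_\pm^0$ and $\sigma$ produces $W(r)h(sr)^2$.

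The range $r_1<r<r_0$ contributes an exponentially small amount to $B_1$. Therefore $B=B_1+O(E(1/s)^2)$. This proves (b) for $T$, with $\gamma=\gamma(T)$.

**Step 2: $\gamma(T)$ is the phase at the corner.** By (4.2), there are numbers $a_k$ such that $u_{s_{k+1}}+a_ku_{s_k}\in\operatorname{dom}L_{\min}$. Taking the bracket with $u_{\sqrt q\,s_k}$ and using (3.9) gives $a_k=1+O(\varepsilon_{s_k})$.

Fix a large $k_0$, and for $k\ge k_0$ put
$$f_k=(-1)^k\Big(\prod_{j\ge k}a_j\Big)u_{s_k}.$$
The products converge and tend to $1$, and $f_{k+1}-f_k\in\operatorname{dom}L_{\min}$. By (4.1) and (3.8), $\|f_{k+1}-f_k\|_{-\nu,s_k}\le C$.

For $sr\le1$, the definition of the norms gives
$$\langle u\rangle_r\le C(sr)^{\mp\nu}\|u\|_{\pm\nu,s}.\tag{6.2}$$
Consequently, for $s_kr\le1$,
$$\langle f_k-f_{k_0}\rangle_r\le C\sum_{k_0\le j<k}(s_jr)^\nu\le C(s_kr)^\nu .$$

Fix $t\in(0,1)$, and let $k=k(r)$ be the largest index with $s_kr\le t$. As $r\to0$, we have $k\to\infty$ and $s_kr\ge t/(2q)$. Lemma 5, (3.6) and (6.2) give $\langle f_k-(-1)^kU_{s_k}\rangle_r\to0$. By (3.1) and (6.1),
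$$\langle(-1)^kU_{s_k}-w_\gamma\rangle_r\le Ct^2+o(1).$$
Here we used that straightening changes $w_\gamma$ by $o(1)$, uniformly in $\theta$.

Thus $\limsup_{r\to0}\langle f_{k_0}-w_\gamma\rangle_r\le Ct^\nu$. Letting $t\to0$ shows that $f_{k_0}\sim w_{\gamma(T)}$. By (6.2), every $u\in\operatorname{dom}L_{\min}$ satisfies $u\sim0$.

**Step 3: every phase occurs exactly once.** The domains of two distinct realizations span $\operatorname{dom}L_{\max}$. By Step 2, each $u\in\operatorname{dom}L_{\max}$ therefore satisfies $u\sim\mathcal Bu$ for some $\mathcal Bu\in\operatorname{span}(w_0,w_{\pi/2})$. This element is unique, by periodicity in $\log r$.

Since $[u_s,u_s]=0$, each $u_s$ is an eigenfunction of some realization $T$. Summing (2.2), which is uniform in $T$, gives
$$\gamma(T)\equiv\kappa\log s-\gamma_\kappa+O(E(1/s))\pmod\pi .$$
So $\gamma(T)$ takes more than one value. Hence $\mathcal B$ is an isomorphism from the two-dimensional quotient onto $\operatorname{span}(w_0,w_{\pi/2})$.

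The induced Möbius map sends the circle of isotropic lines into the circle of lines $\mathbb Cw_\gamma$, and therefore onto it. This proves the description of the realizations in (a).

In [KL1], an element of $\operatorname{dom}\mathcal L_\gamma$ satisfies the boundary conditions and has $(-\Delta+\sigma)u\in L^2$. Near $O$ it equals $Cw_\gamma+w$, where $\int r^{2\beta_*-2}(|\nabla w|^2+r^{-2}|w|^2)<\infty$ for some $\beta_*<1$. Thus $u\in V_\nu$ and $u\sim Cw_\gamma$. Green's formula gives $\mathcal L_\gamma\subset T_\gamma$. Both operators are self-adjoint, so they are equal.

**Step 4: proof of (c).** The two problems have the same function $F_s$. Take $s=s_k$. By (3.8), the function $(z'^2-z^2)F_s(z,z')$ is $O(e^{-cs})$ at both points
$$(1,\ s_{k+1}/s)\qquad\text{and}\qquad(\tilde s_k/s,\ \tilde s_{k+1}/s).$$
Use the variables $(\log z,\log z')$. By (3.7) and (2.2), the gradient of this function on the segment joining the two points is $\kappa^2(1,-1)+O(\varepsilon_s)$. So $y_k=\log(\tilde s_k/s_k)$ satisfies
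$$|y_k|\le(1+C\varepsilon_{s_k})|y_{k+1}|+Ce^{-cs_k}.$$
Since $y_k\to0$ and $\sum\varepsilon_{s_k}<\infty$, iteration gives $y_k=O(e^{-cs_k})$. This proves (c), after decreasing $c$.

**Step 5: proof of (d).** Now let $\varepsilon$ be any modulus. Put $H(x)=\int_x^{qx}h(r)^2\,dr/r>0$. By (3.1), $H(0+)=\pi/(2\kappa)$, so $\inf_{(0,1]}H>0$. Integrating by parts, the main term in (5.1) is
$$-\phi_+^2\int_0^{r_1}\varepsilon(r)\big(h(sr)^2-h(qsr)^2\big)\frac{dr}r=-\phi_+^2\int_0^{r_1}H(sr)\,d\varepsilon(r)+O(e^{-cs})\le-c'\varepsilon_s .$$
Together with (2.2), this gives $\log(qs_k/s_{k+1})\asymp\varepsilon_{s_k}$.

If $\varepsilon$ is not Dini, the sum of these terms diverges, so $s_kq^{-k}\to0$. If $\varepsilon$ is Dini, summing from $k$ to infinity gives $\log(s_k/\tau_k)\asymp E_k$. ∎

## 7. Proof of Theorem 3

Condition (H1) holds with $\varepsilon=Cr^\alpha$. All sums over $\lambda$ below run over $\mathcal E\cap(0,N)$.

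The coefficients in (3.3) are smooth functions of the quantities whose expansions are assumed. Since $\mathcal E$ is closed under addition, the coefficients of $p$ have expansions of the same type. The remainder $O(r^N)$ is valid on all of $\Sigma$: for $r\ge r_1$ the coefficients vanish and $r^\lambda\le Cr^N$. Rescaling gives, for any $\delta'<\delta$,
$$P^{(s)}=\sum_\lambda s^{-\lambda}P_\lambda+O(s^{-N})\quad\text{as operators }V^\delta\to Y^{\delta'}.$$
The operators $P_\lambda$ are determined by the coefficients of the expansions.

Insert this into (3.6), with $n\alpha\ge N$. Since $G_z$ and $U_z$ are smooth in $z$, we obtain, uniformly on $Z$,
$$F_s(1,z)=F(1,z)+\sum_\lambda s^{-\lambda}g_\lambda(z)+O(s^{-N}).$$
The functions $g_\lambda$ are smooth, and are built only from the model and the $P_\lambda$.

Since $\partial_zF(1,q)\neq0$, the equation $F(1,z)+\sum y_\lambda g_\lambda(z)=y_0$ has a unique solution near $q$, which is smooth in the small parameters $y_0,y_\lambda$. By (4.3), $s_{k+1}/s_k$ is this solution for $y_\lambda=s_k^{-\lambda}$ and some $y_0=O(s_k^{-N})$. Taylor's formula gives
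$$\log\frac{s_{k+1}}{qs_k}=\sum_\lambda b_\lambda s_k^{-\lambda}+O(s_k^{-N}),$$
with constants $b_\lambda$ independent of the realization. Since $s_k/\tau_k\to1$, summation yields
$$\log\frac{s_k}{\tau_k}=-\sum_\lambda b_\lambda\sum_{j\ge k}s_j^{-\lambda}+O(\tau_k^{-N}).\tag{7.1}$$

Suppose that $s_k/\tau_k$ has an expansion of the required type with remainder $O(\tau_k^{-m})$. This holds for $m=\alpha$ by Theorem 2. Substitute it into (7.1) and use
$$\sum_{j\ge k}\tau_j^{-\lambda}=\frac{\tau_k^{-\lambda}}{1-q^{-\lambda}} .$$
The result is an expansion with remainder $O(\tau_k^{-\min(N,m+\alpha)})$, whose coefficients depend only on $q$ and the $b_\lambda$. Finitely many such steps prove the expansion.

Finally, $\int_0^\infty r^{\alpha-1}h^2\,dr=M(\alpha)$ by [GR, 6.576.4]. Integration by parts gives $\int_0^\infty r^{\alpha-1}D(h^2)\,dr=-\alpha M(\alpha)$. Hence $s^\alpha B_1(s)$ tends to $M(\alpha)$ times the expression in braces in (2.3). Theorem 2(b) now gives (2.3). ∎

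## 8. Extreme water waves

Consider an even solution of
$$\Delta\psi+\omega(\psi)=0\ \text{ for }0<y<\eta(x),\qquad \psi|_{y=0}=0,\qquad \psi=1,\ \ \tfrac12|\nabla\psi|^2+y=R\ \text{ on }y=\eta .$$
Assume that $\omega\in C^1$, that $\psi_y>0$ off the crests, and that there is a $120^\circ$ crest at $(0,R)$. Put $\omega_0=\omega(1)$.

By [KL1, §5] and Bernoulli's condition, the linearized problem has $\sigma=-\omega'(\psi)$ and
$$\frac\rho r=\frac1{2(R-\eta)\sqrt{1+\eta'^2}}-\frac{\omega_0}{\sqrt{2(R-\eta)}}+\frac{\eta''}{(1+\eta'^2)^{3/2}} .\tag{8.1}$$
Here $\alpha^*=\pi/3$, $\rho_0=\sqrt3/2$, $\kappa\approx1.07$ and $\mu_1\approx2.70$.

We use the crest expansion of Kozlov and Lokharu [KL2, Theorem 2.1]. As $x\to0+$,
$$\eta'=-\tfrac1{\sqrt3}+2^{3/2}3^{-5/4}\omega_0x^{1/2}+a_1\omega_0^2x+f,\qquad |f|+x|f'|=O(x^N),\tag{8.2}$$
where $a_1$ is an absolute constant and $N=\mu_1-\frac32\approx1.20$.

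**Corollary 7.** *Consider an extreme wave satisfying (8.2). Let $\Omega$ be a half period with Neumann sides, a full period with any Floquet condition, or the fluid domain of a solitary wave. Assume that $\eta'$ and (8.1) are bounded away from the crest. Then, for every $\gamma$, the large negative eigenvalues of $T_\gamma$ are simple, and*
$$s_k=\tau_k-c_*\,\omega_0\,\tau_k^{1/2}+c_{**}\,\omega_0^2+O\big(\tau_k^{5/2-\mu_1}\big).$$
*The remainder tends to zero. The constants $c_*$ and $c_{**}$ are absolute, and*
$$c_*=\frac{(\kappa^2-\frac58)\,M(\frac12)}{3\kappa^2}\cdot\frac{\cosh^2(\pi\kappa/3)}{\frac\pi6+\frac1{4\kappa}\sinh(2\pi\kappa/3)}>0 .$$

*Proof.* For the half period, (H2) holds with $\mu=\mu_1$. In the other two cases, $I=(-\pi/3,\pi/3)$ and $\rho^0_\pm=\sqrt3/2$. The functions $\cosh\kappa\theta$ and $\sin(\theta/2)$ are angular eigenfunctions, with no zero and one zero respectively. So (H2) holds with $\mu=1/2$.

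From $\cot\theta_+=(R-\eta)/x$ and (8.2), we get
$$d_+=\tfrac13\omega_0r^{1/2}+O(r).$$
The three terms in (8.1) contribute $\frac34\omega_0$, $-\omega_0$ and $\frac14\omega_0$ to the coefficient of $r^{1/2}$ in $\rho$. Hence $\rho^1_+=0$.

Carrying the substitution one order further shows that $d_+$, $Dd_+$ and $\rho$ are polynomials of degree at most two in $\omega_0r^{1/2}$, with absolute coefficients, up to $O(r^N)$. Also $r^2\sigma=O(r^N)$. So Theorem 3 applies with $\mathcal E=\{\frac12,1,\frac32,\dots\}$.

In its proof, $P_{1/2}$ is proportional to $\omega_0$ and $P_1$ to $\omega_0^2$. Hence $c_1=c_{**}\omega_0^2$. Formula (2.3) gives $c_{1/2}=-c_*\omega_0$. Even reflection of eigenfunctions shows that the half corner and the full corner have the same constants. Finally, $\kappa>\rho_0$ gives $\kappa^2>3/4$, so $c_*>0$. ∎

For rotational waves, (1.1) gives only $s_k=\tau_k+O(\tau_k^{1/2})$. Corollary 7 shows that this error is attained whenever $\omega_0\ne0$, and it determines $s_k$ up to $o(1)$. It also shows that the negative spectrum of any one realization determines the surface vorticity:
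$$\tau_k=\lim_{j\to\infty}q^{k-j}s_j,\qquad \omega_0=\lim_{k\to\infty}\frac{\tau_k-s_k}{c_*\,\tau_k^{1/2}} .$$
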